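\documentclass[nonacm]{acmart}
\usepackage{mathtools}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\seq}[1]{\langle #1\rangle_{n=0}^{\infty}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newtheorem{problem}{Problem}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{On the Limits of Decidability for Monadic Theories of Linear Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monadic second-order (MSO) theory of $\langle\nat;<,P_1,\ldots,P_d\rangle$, where each $P_i$ is the value set of an integer linear recurrence sequence (LRS) with a single dominant root. Berth\'e \emph{et al.}\ proved decidability under independence hypotheses on the dominant parts. We show that these hypotheses can be weakened, but not removed. Our results include the following:
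\begin{itemize}
\item There is an LRS with a single, non-repeated dominant root and value set $P$ such that the first-order and MSO theories of $\langle\nat;<,2^{\nat},P\rangle$ are undecidable. Both have Turing degree $\mathbf{0}''$, the highest possible, and no characteristic root has multiplicity above two;
\item For any two diagonalisable LRS with single dominant roots, the MSO theory is decidable;
\item LTL model checking is undecidable for one fixed linear dynamical system and one half-space;
\item For any two LRS with single, multiplicatively independent dominant roots of any multiplicities, such as $n2^n$ and $3^n$, the MSO theory is decidable;
\item One algorithm handles all triples of geometric progressions if and only if the equation $1/\log a+1/\log b=1/\log c$ can be tested for integers $a,b,c\ge2$.
\end{itemize}
The undecidability proofs use Baker's theorem to encode Diophantine equations in the visits of a toral translation to a slowly turning target.
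\end{abstract}

\maketitle

\section{Introduction}

The monadic second-order (MSO) theory of $\langle\nat;<\rangle$ is decidable by a theorem of B\"uchi~\cite{buchi}. Elgot and Rabin~\cite{elgotrabin} showed that it stays decidable after adding one predicate such as $2^{\nat}=\{2^n\colon n\in\nat\}$, and Sem\"enov~\cite{semenov} and Carton and Thomas~\cite{cartonthomas} found large classes of predicates with the same property. Berth\'e, Karimov, Nieuwveld, Ouaknine, Vahanwala, and Worrell~\cite{source} took up the case of several predicates, each the \emph{value set} $\{u_n\colon n\in\nat\}\cap\nat$ of an integer linear recurrence sequence (LRS).

\begin{problem}\label{problem}
Given integer LRS $\seq{u^{(1)}_n},\ldots,\seq{u^{(d)}_n}$ with value sets $P_1,\ldots,P_d$ and an MSO sentence $\varphi$, decide whether $\langle\nat;<,P_1,\ldots,P_d\rangle\models\varphi$.
\end{problem}

They consider three conditions.
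\begin{itemize}
\item[(A)] The $i$th sequence has a single, non-repeated dominant root $\rho_i>1$, and dominant part $c_i\rho_i^n$ with $c_i>0$.
\item[(B)] For $i\ne j$, the equation $c_i\rho_i^n=c_j\rho_j^m$ has finitely many solutions in $\nat^2$.
\item[(C)] $1/\log\rho_1,\ldots,1/\log\rho_d$ are linearly independent over $\rat$.
\end{itemize}
Their main theorem is that Problem~\ref{problem} is decidable under (A) and (C). Under (A) and the weaker condition (B), they give one algorithm whose termination depends on Schanuel's conjecture, and they prove unconditionally that each individual structure has a decidable MSO theory. They ask whether (B) can be dropped from this last statement~\cite[Sec.~4.1]{source}. Our main result is that it cannot. In particular, Problem~\ref{problem} is undecidable under (A) alone.

\begin{theorem*}[See Theorem~\ref{thm:main}]
There is an integer LRS satisfying (A), with all characteristic roots of multiplicity at most two, whose value set $P$ is such that the first-order and MSO theories of $\langle\nat;<,2^{\nat},P\rangle$ have Turing degree $\mathbf{0}''$.
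\end{theorem*}

No MSO theory of computable unary predicates has a higher degree~\cite{buchilandweber}. The number of sequences is also optimal, since a single sequence satisfying (A) gives a decidable theory. So is the multiplicity, by the next result. We sort the dominant roots into \emph{classes}, two roots being in the same class if they are multiplicatively dependent.

\begin{theorem*}[See Theorem~\ref{thm:diag}]
Fix diagonalisable LRS satisfying (A). If their dominant roots fall into at most two classes, in particular if $d=2$, then the MSO theory of $\langle\nat;<,P_1,\ldots,P_d\rangle$ is decidable. Assuming Schanuel's conjecture, this holds for any number of classes.
\end{theorem*}

We also extend the main theorem of~\cite{source} itself, to dependent dominant roots and to repeated ones.

\begin{theorem*}[See Theorem~\ref{thm:uniform}]
Problem~\ref{problem} is decidable under (A) and (B) if (C) holds for one representative of each class. It is also decidable for LRS with single dominant roots of arbitrary multiplicities, provided that these roots exceed $1$, are multiplicatively independent, and satisfy (C).
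\end{theorem*}

We do not obtain an unconditional algorithm under (A) and (B) alone. Theorem~\ref{thm:three} identifies the obstacle: already for three geometric progressions, Problem~\ref{problem} is Turing-equivalent to testing a special case of the four exponentials conjecture.

The undecidability theorem rests on a result about the \emph{signs} of an LRS (Theorem~\ref{thm:sign}). Almagor \emph{et al.}~\cite{almagor} proved that the sign pattern of a diagonalisable LRS is almost periodic and has a decidable MSO theory; see also~\cite{power,toric}. They also gave a non-diagonalisable LRS whose sign pattern is not almost periodic. Vahanwala~\cite{noisy} recently proved decidability for some non-diagonalisable LRS with few dominant roots. In general, the problem was known to be at least as hard as the open Skolem and Positivity Problems. We show that it is undecidable, and hence so is LTL model checking of a single orbit of a linear dynamical system.

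The earlier undecidability results that we know of concern richer settings. Hieronymi and Schulz~\cite{hs} and Karimov, Nieuwveld, and Ouaknine~\cite{rich} have addition or a function symbol in the language. Karimov \emph{et al.}~\cite{multiple} reduce Hilbert's tenth problem to a reachability problem for a semialgebraic set of starting points. We have only the order and unary predicates, and only one orbit.

The idea of the proof is as follows. A diagonalisable LRS tests whether a point moving on a torus lies in a fixed set. Double roots allow the set to depend on $N=n^{1/K}$, which is almost constant over long stretches of time. We take a thin tube through the origin with slope $1/N$. For suitable $N$, the visits to the tube in a short period form an arithmetic progression, and Baker's theorem lets a first-order formula certify this. Along the progression, the $j$th coordinate advances by a constant step $\delta_j$. If it reaches the mark $N^{-3}$ after $a_j$ steps, and $a_0=1$, then $\delta_0/\delta_j\approx a_j$. The first step therefore stores a tuple of integers, at which a polynomial can be evaluated. Using Baker's theorem to control visits to small targets is standard in this area (see, e.g.,~\cite{dynamical}); the turning tube appears to be new.

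\paragraph{Structure of the paper}
Sec.~\ref{sec:prelim} collects the tools we need. The undecidability results are proved in Sec.~\ref{sec:undec}, and the decidability results in Sec.~\ref{sec:dec}. The two sections can be read independently. Sec.~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words, automata, and logic}\label{sec:logic}

The \emph{characteristic word} of $P_1,\ldots,P_d\subseteq\nat$ is the word over $\{0,1\}^d$ whose $n$th letter records which predicates contain~$n$. Every MSO sentence translates effectively into a deterministic Muller automaton reading this word~\cite{buchi,thomas}. For computable predicates, acceptance is a Boolean combination of $\Pi^0_2$ statements, so the MSO theory is computable from $\mathbf{0}''$~\cite{buchilandweber}.

The \emph{order word} is the characteristic word with the letters $(0,\ldots,0)$ deleted. The predicates are \emph{effectively sparse} if, given $D$, we can compute a threshold above which distinct elements of $\bigcup_iP_i$ differ by more than $D$.

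\begin{theorem}[{\cite[Sec.~3.5]{source}}]\label{thm:order}
Let $P_1,\ldots,P_d$ be effectively sparse, each enumerated by a strictly increasing integer LRS. From these data and an MSO sentence $\varphi$ we can compute an automaton that accepts the order word if and only if $\varphi$ holds.
\end{theorem}

An infinite word is \emph{uniformly recurrent} if each of its factors occurs infinitely often and with bounded gaps. A computable word is \emph{effectively almost periodic} if, given $w$, we can compute $R$ such that either $w$ does not occur beyond position $R$, or $w$ occurs in every factor of length $R$. A computable, uniformly recurrent word with a decidable set of factors has this property: for a factor $w$, search for $R$ such that all factors of length $R$ contain $w$.

\begin{theorem}[Sem\"enov~\cite{semenov}]\label{thm:semenov}
Given an automaton and an effectively almost periodic word, presented by the two algorithms in the definition, we can decide whether the automaton accepts the word.
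\end{theorem}

\subsection{Linear recurrence sequences}

An integer LRS satisfies a linear recurrence with constant integer coefficients. After dropping finitely many terms, it has the form $u_n=\sum_jp_j(n)\lambda_j^n$ for distinct non-zero algebraic integers $\lambda_j$, its \emph{characteristic roots}, and non-zero polynomials $p_j$. The \emph{multiplicity} of $\lambda_j$ is $1+\deg p_j$. The roots of largest modulus are \emph{dominant}, and their contribution to the sum is the \emph{dominant part}. The LRS is \emph{diagonalisable} if all multiplicities are $1$, and \emph{non-degenerate} if no quotient of distinct roots is a root of unity. The following consequence of the subspace theorem is due to Evertse~\cite{evertse} and to van der Poorten and Schlickewei; see also~\cite[Sec.~3.1]{almagor}.

\begin{theorem}\label{thm:growth}
Let a non-zero, diagonalisable, non-degenerate integer LRS have dominant part $\widehat u_n$ and dominant roots of modulus $\mu$. For every $\varepsilon>0$ we have $|\widehat u_n|\ge\mu^ne^{-\varepsilon n}$ for all sufficiently large $n$.
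\end{theorem}

\subsection{Logarithms of algebraic numbers}

We write $\operatorname{ht}$ for the absolute logarithmic height, and use Baker's theorem in the following form~\cite{matveev}.

\begin{theorem}\label{thm:baker}
Let $\alpha_1,\ldots,\alpha_k$ be non-zero elements of a number field $\mathbb K\subset\mathbb C$. There is a computable $C$ such that for all non-zero $\beta\in\mathbb K$, all $H\ge2$, and all integers $|h_j|\le H$, the number $|\beta\alpha_1^{h_1}\cdots\alpha_k^{h_k}-1|$ is either zero or at least $H^{-C(1+\operatorname{ht}\beta)}$.
\end{theorem}

The next lemma goes back to Mignotte~\cite{mignotte}.

\begin{lemma}\label{lem:sep}
Let integer LRS $\seq{u_n}$, $\seq{v_n}$ have single, multiplicatively independent dominant roots $\rho,\sigma>1$, and dominant parts $\widehat u_n=p(n)\rho^n$, $\widehat v_n=q(n)\sigma^n$ that tend to $+\infty$. Given $D\ge0$, we can compute $X$ such that if $u_n,v_m>X$, then $|u_n-v_m|>D$, and $u_n-v_m$ has the sign of $\widehat u_n-\widehat v_m$.
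\end{lemma}
\begin{proof}
We may assume $1/2\le\widehat u_n/\widehat v_m\le2$, so that $m\asymp n$ and $\beta=p(n)/q(m)$ has height $O(\log n)$. The vectors $(\log|\rho|_\nu)_\nu$ and $(\log|\sigma|_\nu)_\nu$, indexed by the places of $\rat(\rho,\sigma)$, are linearly independent over $\rel$ by the $S$-unit theorem. Finding a non-zero $2\times2$ minor numerically, we get a computable $\varepsilon>0$ with $\operatorname{ht}(\rho^n\sigma^{-m})\ge\varepsilon n$. Hence $\beta\rho^n\sigma^{-m}\ne1$ for large $n$, and Theorem~\ref{thm:baker} gives $|\widehat u_n-\widehat v_m|\ge\widehat v_m\exp(-O(\log^2n))$. The non-dominant parts are exponentially smaller than $\widehat v_m$, and all constants are effective.
\end{proof}

Let $\Lcal$ be the $\rat$-vector space of all complex logarithms of non-zero algebraic numbers. For irrational $\tau$, put $V_\tau=\{x\in\Lcal\colon\tau x\in\Lcal\}$. The \emph{six exponentials theorem} says that $\dim_\rat V_\tau\le2$, and the \emph{four exponentials conjecture} says that $\dim_\rat V_\tau\le1$. Schanuel's conjecture implies that $\rat$-linearly independent elements of $\Lcal$ are algebraically independent. See~\cite[Chap.~1]{waldschmidt} for all three statements.

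\subsection{Kronecker's theorem with polynomial bounds}\label{sec:kronecker}

Fix $r\ge1$. Let $g_0,\ldots,g_r$ be Gaussian integers in the open first quadrant whose norms are distinct primes congruent to $1$ modulo $4$. Put $\theta_j=\arg g_j\in(0,\pi/2)$. By unique factorisation, the numbers $e^{2\im\theta_j}=g_j/\overline{g_j}$ are multiplicatively independent. We write $\|x\|$ for the distance from $x$ to $\pi\intg$, and $|h|$ for the maximum norm of a vector $h$.

\begin{lemma}\label{lem:kronecker}
There is an integer $\kappa\ge2$ such that the following hold for all sufficiently large $H$ and all $z\in\rel^{r+1}$.
\begin{itemize}
\item[(a)] $\|h\cdot\theta\|\ge H^{-\kappa}$ for all $h\in\intg^{r+1}$ with $0<|h|\le H$.
\item[(b)] Every interval of length $H^\kappa$ contains an integer $n$ such that $\|n\theta_j-z_j\|<1/H$ for all $j$.
\item[(c)] There is a prime $n\le H^\kappa$ with the same property.
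\end{itemize}
\end{lemma}
\begin{proof}
Theorem~\ref{thm:baker} gives (a) with some exponent $\kappa_0$. Put $J=\lceil H^3\rceil$ and
\[
\phi(x)=\prod_{j=0}^r\cos^{2J}x_j=\sum_{|h|\le J}\phi_he^{2\im h\cdot x}.
\]
The $\phi_h$ are non-negative and sum to $1$, and $\phi_0\ge(2J+1)^{-r-1}$. If $\|x_j\|\ge1/H$ for some $j$, then $\phi(x)\le e^{-H}$. It therefore suffices to find a probability distribution on the permitted $n$ under which $|\mathbb E\,e^{2\im nh\cdot\theta}|\le J^{-r-2}$ for $0<|h|\le J$. Indeed, we then have $\mathbb E\,\phi(n\theta-z)\ge(2J+1)^{-r-1}-J^{-r-2}>e^{-H}$.

For (b), take the uniform distribution on $X$ consecutive integers. Summing a geometric series gives the bound $2J^{\kappa_0}/X$.

For (c), give each prime $n\le X$ a weight proportional to $\log n$. Vinogradov's estimate~\cite[Thm.~3.1]{vaughan} says that if $\gcd(a,s)=1$, $s\le X$, and $|\alpha-a/s|\le s^{-2}$, then
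\[
\sum_{n\le X\text{ prime}}(\log n)e^{2\pi\im n\alpha}=O\big((\log X)^4(Xs^{-1/2}+X^{4/5}+X^{1/2}s^{1/2})\big).
\]
Take $\alpha=h\cdot\theta/\pi$. Dirichlet's theorem gives coprime $a,s$ with $1\le s\le X^{1/2}$ and $|s\alpha-a|\le X^{-1/2}$. By (a), $(sJ)^{-\kappa_0}\le\pi X^{-1/2}$. Since $\sum_{n\le X\text{ prime}}\log n\gg X$, the expectation is $O((\log X)^4(J^{1/2}X^{-1/(4\kappa_0)}+X^{-1/5}))$.

In both cases a large fixed power of $J$ serves as $X$.
\end{proof}

\section{Undecidability}\label{sec:undec}

\subsection{Overview}

We prove the following results.

\begin{theorem}\label{thm:sign}
There is an integer LRS $\seq{v_n}$, with all characteristic roots of multiplicity at most two, such that the first-order and MSO theories of $\langle\nat;<,\{n\colon v_n>0\}\rangle$ have Turing degree $\mathbf{0}''$.
\end{theorem}

\begin{theorem}\label{thm:main}
There is an integer LRS satisfying (A), with all characteristic roots of multiplicity at most two and with value set $P$, such that the first-order and MSO theories of $\langle\nat;<,2^{\nat},P\rangle$ have Turing degree $\mathbf{0}''$.
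\end{theorem}

\begin{corollary}\label{cor:consequences}
\leavevmode
\begin{itemize}
\item[(a)] There is an integer LRS with value set $P'$ such that the first-order theory of $\langle\nat;<,P'\rangle$ is undecidable.
\item[(b)] There are an integer matrix with Jordan blocks of size at most two, an integer starting point, and a half-space such that it is undecidable whether the sequence of visits of the orbit to the half-space satisfies a given LTL formula. This remains true for prefix-independent formulas.
\end{itemize}
\end{corollary}

Part (a) gives a negative answer to the question about the value set of an arbitrary LRS raised in~\cite[Sec.~6]{source}. By contrast, the MSO theory is decidable for a non-degenerate, diagonalisable LRS with two dominant roots~\cite{dynamical}, and prefix-independent properties are decidable for diagonalisable matrices~\cite{almagor}.

\subsection{The predicates}\label{sec:predicates}

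Fix $r\ge2$ and finitely many polynomials $F\in\intg[X_1,\ldots,X_r]$ of degree at most $D$. They will be specified in Sec.~\ref{sec:degree}. Take $g_j$, $\theta_j$, and $\kappa$ from Sec.~\ref{sec:kronecker}. Choose the following integers, in this order:
\begin{gather*}
c=D+2,\qquad b>\kappa^2(3c+6)\text{ odd},\qquad B=\kappa(b+1),\qquad M=3\kappa B+1,\\
M'=\kappa BM+1,\qquad L=(b+1)M'+2,\qquad K>(\kappa+1)L\text{ an odd multiple of }3b.
\end{gather*}
Implied constants and the meaning of ``large'' depend only on these data.

Let $x_j(n)\in(-\pi/2,\pi/2)$ be congruent to $n\theta_j$ modulo $\pi$. Let $A$ be the Taylor polynomial of $\arctan$ of order $L$ at $0$, and put
\[
N(n)=n^{1/K},\qquad y_j(n)=\tan x_j(n)=\frac{\operatorname{Im}g_j^n}{\operatorname{Re}g_j^n},\qquad \xi_j(n)=A(y_j(n)).
\]
If $|y_j|<1$, then $\xi_j=x_j+O(|x_j|^L)$, and $\xi_j$ has the sign of $y_j$. Thus $\xi_j$ is a substitute for $x_j$ that LRS can express. We define sets of positive integers $n$ by the following conditions, in which the argument $n$ is omitted.
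\begin{align*}
O&\colon\quad |y_j|<N^{-b}\ \text{ for all }0\le j\le r;\\
T&\colon\quad 0<y_0<N^{-1},\quad 0<y_1<N^{-1},\quad|\xi_0-N\xi_1|<y_0^{M};\\
T'&\colon\quad 0<y_0<N^{-1},\quad 0<y_1<N^{-1},\quad|\xi_0-N\xi_1|<y_0^{M'};\\
U_j&\colon\quad 0<y_j<N^{-1},\quad|N^3\xi_j-1|<y_j^{c}\qquad(0\le j\le r);\\
Z_F&\colon\quad 0<y_j<\min\{1,2y_0\}\ \text{ for all }0\le j\le r,\quad|F(\xi_0/\xi_1,\ldots,\xi_0/\xi_r)|<1/2.
\end{align*}
The set $O$ records returns to the origin, and serves as a clock. The sets $T\supseteq T'$ record visits to a wide tube and a narrow one. The set $U_j$ records that coordinate $j$ is at the mark $N^{-3}$.

\begin{lemma}\label{lem:lrs}
Up to the element $0$, each of these predicates is a finite intersection of sets $\{n\colon w_n>0\}$, where $\seq{w_n}$ is an integer LRS whose roots are non-zero and have multiplicity at most two.
\end{lemma}
\begin{proof}
Clear the denominators in $Z_F$, which are positive by its first condition. Each predicate is then a conjunction of inequalities $G(y)N^l>G'(y)$ with $l\in\{1,3,b\}$ and $G,G'\in\rat[y_0,\ldots,y_r]$, where $G=0$ is allowed. As $K/l$ is odd, this is equivalent to $nG(y)^{K/l}-G'(y)^{K/l}>0$. Multiply by a suitable positive integer and by even powers of the non-zero numbers $\operatorname{Re}g_j^n$. The left-hand side becomes $nw'_n+w''_n$, where $w'_n,w''_n$ are integer polynomials in the $\operatorname{Re}g_j^n$ and $\operatorname{Im}g_j^n$. Both are diagonalisable integer LRS whose roots are products of the $g_j$ and $\overline{g_j}$.
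\end{proof}

\subsection{Certifying arithmetic progressions}

Call $(n_0,m)$ a \emph{window} if $n_0<m$, $n_0\in O\cap T'$, $m\in T'$, and $O\cap(n_0,m]=\varnothing$. For $n_0<n\le m$, define $\mathbf v(n)=(q,p_0,p_1)\in\intg^3$ by
\[
q=n-n_0,\qquad x_j(n)-x_j(n_0)=q\theta_j-p_j\pi\quad(j=0,1).
\]

\begin{lemma}\label{lem:progression}
Let $(n_0,m)$ be a window with $n_0$ large, and put $N=N(n_0)$. Write $\mathbf v(m)=a\mathbf v^*$, where $a\ge1$ is an integer and $\mathbf v^*=(q^*,p_0^*,p_1^*)$ is primitive. Then:
\begin{itemize}
\item[(a)] $N(n)=N+O(N^{-L})$ for $n_0\le n\le m$;
\item[(b)] $T\cap(n_0,m]=\{n_0+iq^*\colon1\le i\le a\}$, and $\mathbf v(n_0+iq^*)=i\mathbf v^*$ for $1\le i\le a$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Q=N^B$. For $n_0\le n\le n_0+Q$ we have $0\le N(n)-N\le QN^{1-K}\le N^{-L}$. By Lemma~\ref{lem:kronecker}(b) with $H=N^{b+1}$, some $n\in(n_0,n_0+Q]$ has $|x_j(n)|<N^{-b-1}$ for all $j$. This $n$ belongs to $O$. Hence $m<n_0+Q$, and (a) follows.

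Put $\varepsilon(n)=x_0(n)-Nx_1(n)$. If $n\in[n_0,m]$ and $|x_0(n)|,|x_1(n)|\le1/N$, then
\begin{equation}\label{eq:deviation}
\xi_0(n)-N(n)\xi_1(n)=\varepsilon(n)+O(N^{1-L}).
\end{equation}
So $\varepsilon(n)=O(N^{-M})$ for $n\in T\cap[n_0,m]$, and $\varepsilon(n_0),\varepsilon(m)=O(N^{-M'})$.

Let $n\in T\cap(n_0,m]$. Write $\mathbf v(n)=(q,p_0,p_1)$ and $\mathbf v(m)=(q',p_0',p_1')$, and put $\delta_j=q\theta_j-p_j\pi$ and $\delta_j'=q'\theta_j-p_j'\pi$. Then
\[
\delta_0\delta_1'-\delta_1\delta_0'=(\delta_0-N\delta_1)\delta_1'-\delta_1(\delta_0'-N\delta_1')=O(N^{-M}).
\]
When we expand the left-hand side, the terms in $\theta_0\theta_1$ cancel, leaving
\[
\pi(h_0\theta_0+h_1\theta_1)+\pi^2(p_0p_1'-p_1p_0'),\qquad h_0=p_1q'-qp_1',\quad h_1=qp_0'-p_0q'.
\]
Thus $\|h_0\theta_0+h_1\theta_1\|=O(N^{-M})$, while $|h_0|,|h_1|\le2Q(Q+1)\le Q^3$. As $M>3\kappa B$, Lemma~\ref{lem:kronecker}(a) forces $h_0=h_1=0$. Hence $\mathbf v(n)=(q/q')\mathbf v(m)$, so $\mathbf v(n)=i\mathbf v^*$ for an integer $1\le i\le a$.

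Conversely, let $n=n_0+iq^*$ with $1\le i<a$; the case $i=a$ is clear. For $j=0,1$ put
\[
\delta_j^*=q^*\theta_j-p_j^*\pi=(x_j(m)-x_j(n_0))/a.
\]
The number $x_j(n_0)+i\delta_j^*$ is congruent to $n\theta_j$ and lies between $x_j(n_0)$ and $x_j(m)$, so it equals $x_j(n)$. It is at distance at least $|\delta_j^*|$ from both, and $|\delta_j^*|\ge Q^{-\kappa}$ by Lemma~\ref{lem:kronecker}(a). Since $x_j(n_0)$ and $x_j(m)$ lie in $(0,\arctan(1/N))$, we get
\[
Q^{-\kappa}\le y_j(n)\le N^{-1}-Q^{-\kappa}<N(n)^{-1}.
\]
Moreover, $\varepsilon(n)$ is a convex combination of $\varepsilon(n_0)$ and $\varepsilon(m)$. By \eqref{eq:deviation}, $|\xi_0(n)-N(n)\xi_1(n)|=O(N^{-M'})$, which is less than $Q^{-\kappa M}\le y_0(n)^M$. Therefore $n\in T$.
\end{proof}

\subsection{Encoding Diophantine equations}

For $e\ge1$, let $\sol_{F,e}(n_0)$ say the following. There is a window $(n_0,m)$ with $m\in U_1$ such that, listing $T\cap(n_0,m]$ as $n_1<n_2<\cdots$,
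\begin{itemize}
\item[(i)] $n_1\in U_0\cap Z_F$;
\item[(ii)] $n_e$ exists and belongs to $U_2$;
\item[(iii)] for each $3\le j\le r$, some $n_i$ with $i\ge1$ belongs to $U_j$.
\end{itemize}
This is a first-order formula in $<$ and our predicates, computable from $e$. It refers only to positions from $n_0$ onwards.

\begin{lemma}\label{lem:sound}
If $n_0$ is large and $\sol_{F,e}(n_0)$ holds, then $F(a_1,\ldots,a_r)=0$ for some positive integers $a_j$ with $a_2=e$ and $|N(n_0)-a_1|<1/3$.
\end{lemma}
\begin{proof}
Put $N=N(n_0)$. By Lemma~\ref{lem:progression}, $n_i=n_0+iq$ for some $q$. Put $a_0=1$ and $a_2=e$, define $a_1$ by $n_{a_1}=m$, and take $a_3,\ldots,a_r$ from (iii). For every $j$ we then have $1\le a_j\le a_1$ and $n_{a_j}\in U_j$, whence
\begin{equation}\label{eq:mark}
x_j(n_{a_j})=N^{-3}(1+O(N^{-c})).
\end{equation}
Put $\delta_j=x_j(n_1)-x_j(n_0)$, and recall that $|x_j(n_0)|<N^{-b}$. By \eqref{eq:mark}, $\delta_0\sim N^{-3}$. Since $n_1\in Z_F$, every $\delta_j$ is $O(N^{-3})$.

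As $m\in T$, \eqref{eq:deviation} and \eqref{eq:mark} give $x_0(m)=Nx_1(m)+O(N^{-M})=O(N^{-2})$. Lemma~\ref{lem:progression}(b) gives $x_0(m)-x_0(n_0)=a_1\delta_0$. Hence $a_1=O(N)$. It follows that $x_j(n_0)+a_j\delta_j=O(N^{-2})$. This number is congruent to $n_{a_j}\theta_j$, so it equals $x_j(n_{a_j})$. Therefore
\[
a_jx_j(n_1)=x_j(n_{a_j})+(a_j-1)x_j(n_0)=N^{-3}(1+O(N^{-c})),
\]
and so $\xi_0(n_1)/\xi_j(n_1)=a_j(1+O(N^{-c}))$. The value of $F$ at these ratios differs from the integer $F(a_1,\ldots,a_r)$ by $O(N^{D-c})=O(N^{-2})$. Since $n_1\in Z_F$, this integer is $0$.

Finally, $n_1\in T$ and $\xi_1(n_1)\gg N^{-4}$ give $\xi_0(n_1)/\xi_1(n_1)=N+O(N^{4-M})$. Hence $a_1=N+O(N^{-1})$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $F(a_1,\ldots,a_r)=0$ for positive integers $a_j$, where $k=a_1$ is large and $a_j\le k$ for all $j$. Then $\sol_{F,a_2}(n_0)$ holds for some $n_0$ with $|N(n_0)-k|<1/3$.
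\end{lemma}
\begin{proof}
Put $a_0=1$. We first choose the step. Apply Lemma~\ref{lem:kronecker}(c) with $H=k^{3c+5}$ and $z_j=k^{-3}/a_j$. We get a prime $q\le k^{\kappa(3c+5)}$ such that the numbers $\delta_j=x_j(q)$ satisfy
\begin{equation}\label{eq:step}
a_j\delta_j=k^{-3}(1+O(k^{-3c-1}))\qquad(0\le j\le r).
\end{equation}
Put $R=\delta_0/\delta_1=k(1+O(k^{-3c-1}))$.

Next we choose a time at which the tube points along this step. By Lemma~\ref{lem:kronecker}(b) with $H=k^L$, there is $n_0\in[R^K,R^K+k^{\kappa L}]$ such that
\[
(x_0(n_0),\ldots,x_r(n_0))=(k^{-b-1},\,k^{-b-1}/R,\,0,\ldots,0)+O(k^{-L}).
\]
Put $n_i=n_0+iq$ and $m=n_k$. Since $m-R^K\le2k^{\kappa L}$ and $K-1\ge(\kappa+1)L$, we have $N(n)=R+O(k^{-L})$ on $[n_0,m]$. In particular, $|N(n_0)-k|<1/3$ and $n_0\in O$.

For $0\le i\le k$ we have $x_j(n_i)=x_j(n_0)+i\delta_j=O(k^{-2})$. Moreover, $x_0(n_i)\ge k^{-b-1}/2$, $x_1(n_i)>0$, and
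\[
x_0(n_i)-Rx_1(n_i)=x_0(n_0)-Rx_1(n_0)=O(k^{1-L}).
\]
So at $n_i$ we have $\xi_0-N\xi_1=O(k^{1-L})=O(k^{-(b+1)M'-1})$, which is smaller in modulus than $y_0^{M'}$. Thus $n_i\in T'$.

If some $n\in(n_0,m]$ were in $O$, then $\|(n-n_0)\theta_0\|=O(k^{-b})$ with $n-n_0\le k^{\kappa(3c+5)+1}$. By the choice of $b$, this contradicts Lemma~\ref{lem:kronecker}(a). Hence $(n_0,m)$ is a window.

We have $\mathbf v(m)=k(q,p_0,p_1)$, where $\delta_j=q\theta_j-p_j\pi$. From $0<\delta_0<\theta_0<\pi/2$ we get $0<p_0<q$. As $q$ is prime, $(q,p_0,p_1)$ is primitive. By Lemma~\ref{lem:progression}, $T\cap(n_0,m]=\{n_1,\ldots,n_k\}$.

Since $b\ge3c+4$, \eqref{eq:step} shows that both $x_j(n_{a_j})$ and $a_jx_j(n_1)$ are $k^{-3}(1+O(k^{-3c-1}))$. At $n_{a_j}$ we therefore have $N^3\xi_j-1=O(k^{-3c-1})$ and $y_j^c\sim k^{-3c}$, so $n_{a_j}\in U_j$. At $n_1$ we have $0<y_j<2y_0<1$ and $\xi_0/\xi_j=a_j(1+O(k^{-3c-1}))$, so $n_1\in Z_F$. This verifies $m\in U_1$ and (i)--(iii).
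\end{proof}

\subsection{From equations to the degree $\mathbf{0}''$}\label{sec:degree}

Let $\Wcal_1,\Wcal_2,\ldots$ be a standard enumeration of the recursively enumerable sets of positive integers. The set of $e$ for which $\Wcal_e$ is infinite is $\Pi^0_2$-complete. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{matiyasevich}, there is an integer polynomial $E$ such that $y\in\Wcal_e$ if and only if $E(e,y,w_1,\ldots,w_t)=0$ for some positive integers $w_i$.

One $y$ may have infinitely many witnesses $w$, so we shall detect the size of its smallest witness. The map $[y,z]=(y+z)^2+y$ is injective on pairs of positive integers. We use $r=t+5$ variables, in the order $(k,e,y,z,s,w_1,\ldots,w_t)$, and the three polynomials
\begin{align*}
F_\nu&=E(e,y,w)^2+(e+w_1+\cdots+w_t+s+\nu-z)^2+(3[y,z]+\nu-k)^2\qquad(\nu=1,2),\\
F_3&=k-3y.
\end{align*}

\begin{proposition}\label{prop:inf}
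Given $e$, we can compute a first-order sentence $\varphi_e$ over $<$ and the predicates of Sec.~\ref{sec:predicates} for $F_1,F_2,F_3$ that holds if and only if $\Wcal_e$ is infinite.
\end{proposition}
\begin{proof}
Fix $e$. For $\nu=1,2$, let $S_\nu$ be the set of $k$ such that $F_\nu(k,e,\ldots)$ has a zero in positive integers. Then $S_\nu\subseteq3\nat+\nu$, and in any such zero the largest variable is $k$. For $y\in\Wcal_e$, let $\mu(y)$ be the least value of $e+w_1+\cdots+w_t$ over all witnesses. Then $3[y,z]+\nu\in S_\nu$ if and only if $y\in\Wcal_e$ and $z>\mu(y)+\nu$. Call $l$ \emph{special} if $3l+1\in S_1$ and $3l+2\notin S_2$. The special numbers are exactly the $[y,\mu(y)+2]$ with $y\in\Wcal_e$. So there are infinitely many of them if and only if $\Wcal_e$ is infinite.

Say that $n$ is \emph{near} $k$ if $|N(n)-k|<1/3$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, every large position satisfying $\sol_{F_\nu,e}$ is near an element of $S_\nu$, and every large element of $S_\nu$ has such a position near it. The same holds for $\sol_{F_3,1}$ and the multiples of $3$.

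Let $\varphi_e$ say that there are arbitrarily large $n$, and $n'>n$, such that $\sol_{F_1,e}(n)$ and $\sol_{F_3,1}(n')$ hold and no position in $(n,n')$ satisfies $\sol_{F_2,e}$. A large special $l$ provides such a pair, with $n$ near $3l+1$ and $n'$ near $3l+3$. Conversely, take such a pair with $n$ large. Then $n$ is near some $3l+1\in S_1$, and $N(n')>3l+3-1/3$. All positions near $3l+2$ lie in $(n,n')$, so $3l+2\notin S_2$ and $l$ is special.
\end{proof}

\subsection{From many predicates to one sequence}

In both theorems the upper bound $\mathbf{0}''$ comes from Sec.~\ref{sec:logic}. It remains to transfer the sentences $\varphi_e$.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Let $w^{(1)},\ldots,w^{(h)}$ be all the LRS supplied by Lemma~\ref{lem:lrs} for the predicates of Proposition~\ref{prop:inf}. Let $\seq{v_n}$ be the concatenation, over $n\in\nat$, of the blocks
\[
3,\ 3,\ -3,\ \ 6w^{(1)}_n-3,\ -3,\ \ 6w^{(2)}_n-3,\ -3,\ \ldots,\ 6w^{(h)}_n-3,\ -3.
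\]
Some monic $\chi\in\intg[X]$, whose roots are non-zero and have multiplicity at most two, annihilates all the $w^{(i)}$ and the constant sequences. Then $\chi(X^{2h+3})$ annihilates $v$, and its roots also have multiplicity at most two.

Two consecutive positive terms of $v$ occur exactly at the start of each block. The truth value of $w^{(i)}_n>0$ can be read at a fixed offset from the start of block $n$. Hence each $\varphi_e$ translates effectively into a first-order sentence about $\langle\nat;<,\{n\colon v_n>0\}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We adapt the encoding of sign patterns in~\cite[Sec.~4.1]{source}. Take $v$ as above, and note that $v_0>0$ and $|v_n|\ge3$. Choose $J\ge5$ such that $2^J$ exceeds the moduli of the roots of $v$ and $|v_n|<2^{J(n+1)-2}$ for all $n$. Put
\[
u_n=2^{J(n+1)}+v_n.
\]
This LRS is strictly increasing and satisfies (A), and its roots have multiplicity at most two. Let $P$ be its value set.

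The number of powers of $2$ between $u_n$ and $u_{n+1}$ is $J+1$ if $v_n<0<v_{n+1}$, is $J-1$ if $v_n>0>v_{n+1}$, and is $J$ otherwise. Now $v_n<0$ if and only if there is a gap of the second kind below $u_n$ with no gap of the first kind between it and $u_n$. So $\{u_n\colon v_n>0\}$ is first-order definable in $\langle\nat;<,2^{\nat},P\rangle$. Relativising quantifiers to $P$ interprets the structure of Theorem~\ref{thm:sign}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
For (a), interleave $2^n$, $2^n+1$, and $u_n$. The value set is $P'=2^{\nat}\cup(2^{\nat}+1)\cup P$. Elements of $P$ are at distance at least $3$ from each other and from all powers of $2$. Hence $x\ge4$ is a power of $2$ if and only if $x,x+1\in P'$. Both $2^{\nat}$ and $P$ are therefore definable from $P'$.

For (b), take the companion matrix of $\chi(X^{2h+3})$, the initial terms of $v$, and the half-space on which the first coordinate is positive. First-order sentences translate effectively into LTL~\cite{gpss}. The translation of $\varphi_e$ says that infinitely many suffixes have a certain property, so it is prefix-independent.
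\end{proof}

\section{Decidability}\label{sec:dec}

\subsection{Overview}

We weaken (B) and (C) as follows.
\begin{itemize}
\item[(B$'$)] If $i\ne j$ and $c_i\rho_i^n=c_j\rho_j^m$ has infinitely many solutions, then the $i$th and $j$th sequences are diagonalisable.
\item[(C$'$)] For one dominant root $\rho$ from each class, the numbers $1/\log\rho$ are linearly independent over $\rat$.
\end{itemize}

\begin{theorem}\label{thm:uniform}
Problem~\ref{problem} is decidable in each of the following cases.
\begin{itemize}
\item[(a)] The sequences satisfy (A), (B), and (C$'$).
\item[(b)] The sequences tend to $+\infty$ and have single dominant roots $\rho_1,\ldots,\rho_d>1$, of any multiplicities, that are multiplicatively independent and satisfy (C).
\end{itemize}
\end{theorem}

Condition (C) implies (B) and (C$'$), so part (a) contains the main theorem of~\cite{source}. By~\cite[Sec.~2.6]{source}, (C$'$) holds whenever the dominant roots generate a multiplicative group of rank at most two. In part (b) with $d=2$, condition (C) follows from multiplicative independence. A sequence with a single dominant root $\rho>1$ that does not tend to $+\infty$ has a finite, computable value set, and can be ignored.

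\begin{theorem}\label{thm:diag}
Fix LRS satisfying (A) and (B$'$). If their dominant roots fall into at most two classes, then the MSO theory of $\langle\nat;<,P_1,\ldots,P_d\rangle$ is decidable. Assuming Schanuel's conjecture, it is decidable for any number of classes.
\end{theorem}

\begin{theorem}\label{thm:three}
Problem~\ref{problem} for three geometric progressions $a_i\rho_i^n$, with integers $a_i\ge1$ and $\rho_i\ge2$, is Turing-equivalent to deciding, given integers $a,b,c\ge2$, whether
\begin{equation}\label{eq:test}
\frac1{\log a}+\frac1{\log b}=\frac1{\log c}.
\end{equation}
Both problems are decidable assuming the four exponentials conjecture.
\end{theorem}

We follow the strategy of~\cite{source}: pass to the order word, describe it by a dynamical system on a torus, and apply Sem\"enov's theorem. The difference is that we work with classes rather than individual sequences, and add coordinates that break ties, as in the treatment of sign patterns in~\cite{almagor}.

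\subsection{From characteristic words to order words}\label{sec:normal}

Assume (A) and (B$'$), and let there be $s$ classes. We may split a sequence into its subsequences along the residues modulo some integer, drop finitely many terms, or discard a sequence that differs from another by a constant. In each case the old predicates are definable from the new ones.

Let $k$ be the order of the torsion subgroup of the group generated by all $\lambda/|\lambda|$, where $\lambda$ is a characteristic root of one of the sequences. Split each sequence modulo a multiple of $k$, chosen so that the dominant roots in each class become equal. Then drop initial terms to align the leading coefficients, and discard sequences until no two differ by a constant. We obtain positive, strictly increasing sequences $u^{(i,j)}$, where $1\le i\le s$ is the class, with dominant parts $c_{i,j}\rho_i^n$ such that $c_{i,j}<\rho_ic_{i,j'}$ for all $j,j'$. From now on $\rho_i$ denotes this common root, and $\ell_i=\log\rho_i$.

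Call $u^{(i,j)}$ and $u^{(i,j')}$ \emph{tied} if $j\ne j'$ and $c_{i,j}=c_{i,j'}$. Tied sequences are diagonalisable by (B$'$). The numbers $\lambda/|\lambda|$, for the roots $\lambda$ of the tied sequences of class $i$, generate a torsion-free group. Let $\lambda_{i,1},\ldots,\lambda_{i,k_i}$ be a basis of it, and put
\[
z_i(n)=(\lambda_{i,1}^n,\ldots,\lambda_{i,k_i}^n)\in\mathbb U^{k_i},
\]
where $\mathbb U$ is the unit circle.

The difference $w_n$ of two tied sequences is diagonalisable, non-degenerate, and non-constant. Its dominant roots have modulus $\mu>1$. Otherwise all its roots would be roots of unity by Kronecker's theorem on algebraic integers, and hence equal to $1$. Its dominant part is $\mu^nf(z_i(n))$ for a Laurent polynomial $f$ with algebraic coefficients that is real on $\mathbb U^{k_i}$. By Theorem~\ref{thm:growth}, for all $n$ beyond some threshold,
\begin{equation}\label{eq:tie}
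|w_n|>\mu^{n/2}\qquad\text{and}\qquad\operatorname{sign}w_n=\operatorname{sign}f(z_i(n)).
\end{equation}
This threshold is ineffective. In Theorem~\ref{thm:diag} it is built into the algorithm. Under (B), and for geometric progressions, there are no tied sequences; then all $k_i=0$, and everything here is effective.

Large terms of different classes are far apart and compare as their dominant parts do, by Lemma~\ref{lem:sep}. The same is true within a class whenever the dominant parts differ, because their ratio is then bounded away from~$1$. The remaining comparisons are governed by \eqref{eq:tie}. So the predicates are effectively sparse and eventually disjoint. By Theorem~\ref{thm:order}, it suffices to decide automaton acceptance for a suffix $\gamma$ of the order word. We let $\gamma$ start so late that these rules apply to all its terms and to the preceding term of each sequence. Its letters are the pairs $(i,j)$.

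\subsection{The factors of the order word}\label{sec:factors}

Consider an occurrence of a non-empty word $w$ in $\gamma$. Let $n_i$ be the index of the first term of class $i$ that does not precede the occurrence. For each sequence of that class, the first such term has index $n_i$ or $n_i+1$. Fix one of the finitely many choices of these offsets. The occurrence is then described by finitely many comparisons
\begin{equation}\label{eq:compare}
u^{(i,j)}_{n_i+a}<u^{(i',j')}_{n_{i'}+b}.
\end{equation}
They say that the terms spelling $w$ increase, that the preceding term of every sequence is below the first of them, and that the next term of every sequence is above the last.

Put $t_i=n_i\ell_i$, and let $\mathcal B$ be the additive group generated by the $\ell_i$ and the $\log c_{i,j}$. If $i\ne i'$, then \eqref{eq:compare} says that $t_i-t_{i'}<\beta$ for an explicit $\beta\in\mathcal B$. If $i=i'$, it is either constant or an open semialgebraic condition on $z_i(n_i)$. Define
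\[
G=\rel^s\times\prod_i\mathbb U^{k_i},\qquad
\Lambda=\{((n_i\ell_i)_i,(z_i(n_i))_i)\colon n\in\intg^s\},\qquad
\Delta=\{((t,\ldots,t),1)\colon t\in\rel\}.
\]
The occurrences of $w$ correspond to the points of $\Lambda$, with sufficiently large indices, in an open set $\Omega_w\subseteq G$. This set is a computable finite union of products $Q\times S$. Here $Q$ is an open polyhedron given by inequalities $t_i-t_{i'}<\beta$, and $S$ is open and semialgebraic. The set $\Omega_w$ is invariant under $\Delta$, and if $S\ne\varnothing$, then $Q$ is bounded modulo the diagonal. We can decide whether $\Omega_w$ is empty, since it is semialgebraic in the $e^{t_i}$ and $z_i$, with algebraic coefficients.

Let $\Rcal$ be the finitely generated group of all $\vartheta\in\rel^s$ such that $\sum_i\vartheta_i/\ell_i=0$ and, for each $i$, $e^{\im\vartheta_i}=z_i(1)^{\chi_i}$ for some exponent vector $\chi_i\in\intg^{k_i}$. The $\chi_i$ are determined by $\vartheta$. Put $\psi_\vartheta(t)=\sum_i\vartheta_it_i/\ell_i$ and
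\[
\Gamma=\Big\{(t,z)\in G\colon e^{\im\psi_\vartheta(t)}=\prod_iz_i^{\chi_i}\text{ for all }\vartheta\in\Rcal\Big\}.
\]

\begin{lemma}\label{lem:factors}
The word $\gamma$ is uniformly recurrent, and $w$ is a factor of $\gamma$ if and only if $\Omega_w$ meets $\Gamma$.
\end{lemma}
\begin{proof}
We write $G$ additively. The characters of $G$ that are trivial on $\Lambda+\Delta$ are exactly the maps $(t,z)\mapsto e^{-\im\psi_\vartheta(t)}\prod_iz_i^{\chi_i}$ with $\vartheta\in\Rcal$. By duality, $\Gamma$ is the closure of $\Lambda+\Delta$. As $\Omega_w$ is open and $\Delta$-invariant, it meets $\Gamma$ if and only if it meets $\Lambda$. The latter holds if $w$ is a factor.

Conversely, let $p\in\Lambda\cap\Omega_w$, and let $V$ be a bounded neighbourhood of the identity with $p+V\subseteq\Omega_w$. The group $G/\Lambda$ is compact, so the set of $t\ge0$ for which $((t,\ldots,t),1)+V$ contains a point $p'\in\Lambda$ is unbounded and has bounded gaps. For such $t$ we have $p+p'\in\Lambda\cap\Omega_w$, and the real coordinates of $p+p'$ are $t+O(1)$. Hence $w$ occurs infinitely often and with bounded gaps.
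\end{proof}

By Theorem~\ref{thm:semenov}, it remains to decide whether $\Omega_w$ meets $\Gamma$. If $\Rcal=0$, then $\Gamma=G$ and this is the emptiness test above. The next case is the following.

\begin{lemma}\label{lem:rankone}
Suppose $\Rcal=\intg\vartheta\ne0$, and write $\psi=\psi_\vartheta$. Suppose that, given $v\in\mathcal B^s$ with $v_s=0$ and an algebraic $\zeta\in\mathbb U$, we can decide whether $e^{\im\psi(v)}=\zeta$. Then we can decide whether $\Omega_w$ meets $\Gamma$. If all $k_i=0$, only the case $\zeta=1$ is needed.
\end{lemma}
\begin{proof}
Consider a non-empty piece $Q\times S$. The vertices $v$ of the polytope $\overline Q\cap\{t_s=0\}$ are computable elements of $\mathcal B^s$, since each is found by solving equations $t_i-t_{i'}=\beta$ along a spanning tree. The form $\psi$ is non-zero and vanishes on the diagonal. So $\psi(Q)$ is the open interval between the least and the greatest $\psi(v)$.

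The set $\{\prod_iz_i^{\chi_i}\colon z\in S\}$ is a computable finite union of points and arcs with algebraic endpoints. It is $\{1\}$ if all $k_i=0$. To decide whether it meets $e^{\im\psi(Q)}$, it suffices to compare each $\psi(v)$ with the finitely many nearby real $\xi$ for which $e^{\im\xi}$ is an endpoint. Our test detects when $\psi(v)-\xi\in2\pi\intg$, and numerical approximation then completes the comparison.
\end{proof}

\subsection{Proofs of the decidability theorems}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
In case (a), all $k_i=0$, so $\Rcal\subseteq2\pi\intg^s$. Condition (C$'$) gives $\Rcal=0$, and every step above is effective in the input.

In case (b), drop initial terms to make the sequences positive and strictly increasing. By Lemma~\ref{lem:sep} and Theorem~\ref{thm:order}, it suffices to show that a suffix $\gamma\in\{1,\ldots,d\}^\omega$ of the order word is effectively almost periodic. The analysis in Sec.~\ref{sec:factors} does not use integrality, so it applies to the real sequences $\rho_1^n,\ldots,\rho_d^n$. For these, (C) gives $\Rcal=0$. Hence $\mathcal F=\{w\colon\Omega_w\ne\varnothing\}$ is decidable and is the set of non-empty factors of a uniformly recurrent word.

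Let $w\notin\mathcal F$. An occurrence of $w$ in $\gamma$ entails comparisons $u^{(i)}_{n_i+a}<u^{(j)}_{n_j+b}$ for which the corresponding system $t_i+a\ell_i<t_j+b\ell_j$ has no real solution. An infeasible system of strict difference constraints contains a simple cycle, possibly a loop, of non-positive weight. Multiplying the comparisons along this cycle gives a set $I$ and integers $a_i,b_i$, all depending only on $w$, with
\[
\prod_{i\in I}\frac{u^{(i)}_{n_i+b_i}}{u^{(i)}_{n_i+a_i}}>1\qquad\text{and}\qquad\prod_{i\in I}\rho_i^{b_i-a_i}\le1.
\]
If $a_i=b_i$ for all $i\in I$, the first inequality is false. Otherwise the second is strict, by multiplicative independence. The first product converges effectively to the second as the $n_i$ grow. So $w$ does not occur in $\gamma$ beyond a computable position.

We finish as in~\cite[Sec.~2]{noisy}. For $w\in\mathcal F$, find $m$ such that all words of length $m$ in $\mathcal F$ contain $w$. Beyond a computable position, all factors of $\gamma$ of length $m$ belong to $\mathcal F$, and hence contain $w$.
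\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
If $s=1$, then $\Rcal=0$. Let $s=2$ and $\tau=\ell_2/\ell_1$. For $\vartheta\in\Rcal$ we have $\vartheta_2=-\tau\vartheta_1$, so $\im\vartheta_1\in V_\tau$. The space $V_\tau$ also contains the real number $\ell_1$. By the six exponentials theorem, $\Rcal$ has rank at most one.

Suppose the rank is one. The $v\in\mathcal B^s$ for which $e^{\im\psi(v)}$ is algebraic form a subgroup of a finitely generated abelian group. We build into the algorithm a generator of $\Rcal$, finitely many generators of this subgroup, and the values of $e^{\im\psi}$ at the latter. This provides the test required by Lemma~\ref{lem:rankone}.

Now let $s$ be arbitrary, assume Schanuel's conjecture, and let $\vartheta\in\Rcal$. Choose $\rat$-bases for the span of the $\ell_i$ and for the span of the $\im\vartheta_i$. The first is real and the second purely imaginary. Their union is thus a linearly independent subset of $\Lcal$, and so is algebraically independent. Hence $\sum_i\im\vartheta_i/\ell_i=0$ is an identity of rational functions. The denominators are pairwise non-proportional linear forms in variables that do not occur in the numerators. Considering the pole along $\ell_i=0$ gives $\vartheta_i=0$. Therefore $\Rcal=0$.
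\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Given $a,b,c$, let $f(x)$ be the number of powers of $a$ in $[1,x]$, plus the number of powers of $b$, minus the number of powers of $c$. For $x\ge1$,
\[
f(x)=\Big(\frac1{\log a}+\frac1{\log b}-\frac1{\log c}\Big)\log x+\varepsilon(x),\qquad-1<\varepsilon(x)<2.
\]
So \eqref{eq:test} holds if and only if $f$ takes only the values $0$ and $1$. This is expressible in MSO over $\langle\nat;<,a^{\nat},b^{\nat},c^{\nat}\rangle$.

Conversely, take three geometric progressions and an oracle for \eqref{eq:test}. Apply Sec.~\ref{sec:normal}. There are no ties, and $\mathcal B$ consists of logarithms of positive rationals. If $s\le2$, then $\Rcal=0$, so let $s=3$. In a non-trivial integer relation
\begin{equation}\label{eq:relation}
h_1/\ell_1+h_2/\ell_2+h_3/\ell_3=0
\end{equation}
no $h_i$ vanishes, so $\Rcal$ has rank at most one. The $h_i$ do not all have the same sign. Dividing by $|h_1h_2h_3|$ therefore turns \eqref{eq:relation} into an instance of \eqref{eq:test}, for suitable powers of the $\rho_i$.

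To decide whether $w$ is a factor of $\gamma$, answer negatively if $\Omega_w=\varnothing$. Otherwise, search in parallel for an occurrence of $w$ and, using the oracle, for a primitive relation \eqref{eq:relation}. By Lemma~\ref{lem:factors}, one of the searches succeeds. If we find a relation, then $\Rcal=2\pi\intg(h_1,h_2,h_3)$. Put $\tau=\ell_2/\ell_1$. We have
\begin{equation}\label{eq:tau}
\tau\ell_1=\ell_2,\qquad\tau\ell_3=-(h_2\ell_3+h_3\ell_2)/h_1,
\end{equation}
so $V_\tau=\rat\ell_1+\rat\ell_3$ by the six exponentials theorem.

For Lemma~\ref{lem:rankone} we must decide whether $h_1v_1/\ell_1+h_2v_2/\ell_2$ is an integer, given $v_1,v_2\in\mathcal B$. Numerical approximation leaves at most one candidate $m$. Equality with $m$ means that $\tau(h_1v_1-m\ell_1)=-h_2v_2$. This requires $h_1v_1-m\ell_1\in\rat\ell_1+\rat\ell_3$, which we check by factorising integers. If it holds, \eqref{eq:tau} turns the equality into a rational linear relation between logarithms of rationals, which we check in the same way.

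Finally, \eqref{eq:tau} gives $\dim_\rat V_\tau\ge2$. The four exponentials conjecture thus excludes \eqref{eq:relation}, so that $\Rcal=0$ and no oracle is needed.
\end{proof}

\section{Discussion}\label{sec:discussion}

For two sequences satisfying (A), the multiplicity threshold is now known exactly. The MSO theory is always decidable if all characteristic roots are simple, and double roots already allow it to be as undecidable as any MSO theory of computable predicates.

Two gaps remain on the decidable side. With three or more classes, Theorem~\ref{thm:diag} depends on Schanuel's conjecture. We also cannot remove (C$'$) from Theorem~\ref{thm:uniform}(a). By Theorem~\ref{thm:three}, doing so would require an algorithm for \eqref{eq:test}, that is, for the equation $\log(a/c)\log(b/c)=(\log c)^2$, and we know of none.

On the undecidable side, our sequences have very large order, and interleaving makes them degenerate. The least order at which a sign pattern can have an undecidable MSO theory is unknown; it is at least five by~\cite{noisy}. Our sentences relate many positions of a sequence to one another, so the construction says nothing about the decidability of the Skolem and Positivity Problems.

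\end{document}
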